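\documentclass[a4paper,USenglish]{lipics}
\usepackage{booktabs}

\newcommand{\Oh}[1]{\ensuremath{\mathcal{O}(#1)}}
\newcommand{\SA}{\ensuremath{\mathsf{SA}}}
\newcommand{\LCP}{\ensuremath{\mathsf{LCP}}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\Int}{\mathcal{I}}
\newcommand{\rk}{\mathsf{rank}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\id}{\mathsf{id}}

\title{On Merging Suffix Array Intervals Ahead of Time for Optimal Parallel Suffix Tree Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic CREW-PRAM algorithm that builds the suffix array, the LCP array and the suffix tree of a text of length $n$ with at most $\sigma$ distinct letters in $\Oh{\lg n}$ time and $\Oh{n\lg\sigma}$ work.
For constant alphabets the work and the space are linear, and both time and work are optimal.
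These time and work bounds were previously known only with randomization and concurrent writes.
Deterministic linear-work algorithms took $\Oh{\lg^2 n}$ time with concurrent writes and $\Oh{\lg^4 n}$ time without.
Our main tool is a pipelined merging of sorted blocks of the text.
It carries out all rounds of a recursive suffix sorter at once, each round only a constant number of steps behind the previous one.
\end{abstract}

\section{Introduction}
We study the construction of suffix arrays and suffix trees on the \emph{concurrent read exclusive write} (CREW) PRAM.
Over a constant alphabet, logarithmic time was reached in 1988~\cite{AILSV} and linear work in 1994~\cite{Har,SV}.
In 1996, Farach and Muthukrishnan~\cite{FM} achieved both together, using random bits and concurrent writes.
To our knowledge, it has remained open whether a deterministic algorithm can do so, even with concurrent writes.
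The difficulty is that deterministic suffix sorters rank longer and longer substrings in rounds.
Each round needs the ranks of the previous one, and on a CREW-PRAM a single global ranking already takes $\Omega(\lg n)$ time.

Our searches resemble those in the approach of Fischer, K\"oppl and Kurpicz~\cite{FKK} to parallel \emph{queries} in a finished index.
They obtain the suffix array interval of a string from the intervals of its pieces, along a merge tree.
Each merge makes a coarse search in a sample and then an exact search in a short range, and spare processors make these searches multiway.

We use similar searches to \emph{build} the index.
In each round we merge sorted blocks of the text by computing, for every substring in one block, its interval in the nearby blocks.
The samples that guide this search can no longer be precomputed, and the previous round has not finished.
We solve both problems by preparing samples ahead of time.
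A sample that is needed $s$ steps from now has density $3^{-\Theta(s)}$, so it can afford $\Oh{s}$ time and $3^s$ processors per comparison.
This is enough to split a substring into $3^s$ pieces and to look them up $s$ rounds back, where the merging is further advanced.

\subsection{Our Results}
Our first result (Thm.~\ref{thm:general}) builds the suffix array and the LCP array over any ordered alphabet in $\Oh{\lg n}$ time with $n$ processors.
Our second result (Thm.~\ref{thm:main}) builds both arrays and the suffix tree in $\Oh{\lg n}$ time, $\Oh{n\lg\sigma}$ work and $\Oh{n\lg\sigma}$ words of space, given a bound $\sigma$ on the number of distinct letters.
Both algorithms are deterministic, and both rest on the pipeline of Lemma~\ref{lem:pipeline}.

The time is optimal for any number of processors: the first letter of the largest suffix of a binary text is the OR of its bits, and OR needs $\Omega(\lg n)$ steps on a CREW-PRAM~\cite{CDR}.
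For constant $\sigma$, the work matches the size of the output.
For larger $\sigma$, it is optimal if letters can only be compared, because the suffix array sorts the letters.
We do not claim optimal work for large integer alphabets.

\subsection{Related Work}
Figure~\ref{fig:known} lists the best earlier PRAM bounds that we know of.
Pace and Tiskin~\cite{PT} reduce the number of global rounds to a doubly logarithmic one in the BSP model, which does not give logarithmic time on a CREW-PRAM.

\begin{figure}[t]
\centerline{
\begin{tabular}{lllll}
\toprule
model & alphabet & time & work & reference\\\midrule
CRCW, $\Oh{n^{1+\epsilon}}$ space & general & $\Oh{\lg n}$ & $\Oh{n\lg n}$ & \cite{AILSV}\\
EREW & general & $\Oh{\lg^2 n}$ & $\Oh{n\lg n}$ & \cite{KSB}\\
CREW & general & $\Oh{\lg n}$ & $\Oh{n\lg\sigma}$ & Thm.~\ref{thm:main}\\\midrule
CRCW & constant & $\Oh{\lg^2 n}$ & $\Oh{n}$ & \cite{SV}\\
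CREW & constant & $\Oh{\lg^4 n}$ & $\Oh{n}$ & \cite{Har}\\
CRCW, randomized & constant & $\Oh{\lg n}$ & $\Oh{n}$ & \cite{FM}\\
CREW & constant & $\Oh{\lg n}$ & $\Oh{n}$ & Thm.~\ref{thm:main}\\\bottomrule
\end{tabular}}
\caption{Parallel construction of suffix trees and suffix arrays. All algorithms except that of~\cite{FM} are deterministic.}
\label{fig:known}
\end{figure}

With~\cite{FKK}, whose sampling goes back to Lam et al.~\cite{LSW}, we share the coarse-to-fine search but not the data structure.
Sending samples ahead of the lists to be merged is the idea of Cole's merge sort~\cite{Cole}.
That algorithm needs all comparisons to be available in constant time from the start, and Section~\ref{sec:merge} removes this requirement for keys that are substrings.
The rounds that we pipeline are those of the difference cover algorithm of K\"arkk\"ainen, Sanders and Burkhardt~\cite{KSB}.
Section~\ref{sec:small} is a parallel adaptation of the synchronizing set method of Kempa and Kociumaka~\cite{KK}, including their reduced text and their separate treatment of periodic positions.

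\section{Preliminaries}
Let $T[0..n-1]$ be a text whose letters can be compared in constant time.
At all positions outside $[0..n-1]$ we put a padding letter that is smaller than every letter of the text.
\emph{Suffix $p$} is the infinite string $T[p]\,T[p+1]\cdots$, and $\lcp(p,q)$ is the length of the longest common prefix of suffixes $p$ and $q$.
The \emph{suffix array} $\SA[0..n]$ lists $0,\dots,n$ in the lexicographic order of their suffixes.
The \emph{LCP array} is given by $\LCP[i]=\lcp(\SA[i-1],\SA[i])$ for $1\le i\le n$.
Comparisons have three possible outcomes.

All algorithms run on a deterministic CREW-PRAM with words of $\Theta(\lg n)$ bits and the usual arithmetic and bitwise operations.
\emph{Work} is time multiplied by the number of processors.

\subsection{Parallel Primitives}
Prefix sums, list ranking~\cite{CV} and all nearest smaller values~\cite{BSV} take $\Oh{\lg n}$ time and $\Oh{n}$ work on inputs of size $n$.
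Sorting $m$ elements takes $\Oh{\lg m}$ time with $m$ processors~\cite{Cole}.
We also use the following generalization of sorting.

\begin{lemma}[{\cite[Section 2]{ACG}}]\label{lem:cascade}
Consider a binary tree with $m$ nodes and height $h$ in which each leaf holds at most one element of an ordered set.
With $m$ processors, we can compute in $\Oh{h+\lg m}$ time, for every node, the sorted array of the elements below it.
\end{lemma}

\subsection{Suffix Trees}
The \emph{suffix tree} is the compacted trie of the suffixes $0,\dots,n$.
The following reduction is standard; see, e.g.,~\cite{SB}.

\begin{lemma}\label{lem:tree}
The suffix tree can be built from \SA{} and \LCP{} in $\Oh{\lg n}$ time and $\Oh{n}$ work.
\end{lemma}
\begin{proof}
Set $\LCP[0]=\LCP[n+1]=-1$.
An index $i\in[1..n]$ represents the lowest common ancestor of leaves $i-1$ and $i$.
This node has string depth $\LCP[i]$.
Its leaves are $l,\dots,r-1$, where $l<i<r$ are the nearest indices with strictly smaller values.
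Link $i$ to the nearest index on its left with a value of at most $\LCP[i]$, provided that the two values are equal.
This yields one list per internal node, and ranking the lists identifies the nodes and numbers their children.
The parent of a non-root node with leaves $x,\dots,y$ is represented by whichever of $x$ and $y+1$ has the larger value.
\end{proof}

\section{Pipelined Interval Merging}\label{sec:merge}
In this section we sort a sequence of lists, where the keys of each list are composed of keys of the previous one.
The total time will be that of a single sort.
We assume $n=3^J$.

\subsection{Layers and Blocks}
A \emph{layer} is a nonempty set $S\subseteq[0..n-1]$ of \emph{items}, each with a \emph{key} from an ordered set.
Its \emph{$j$-blocks} are the sets $S\cap[k3^j..(k+1)3^j-1]$.
The \emph{distance} of two $j$-blocks is the absolute difference of their numbers $k$.
The layer is \emph{regular} if, for each $j$, all nonempty $j$-blocks have the same size.

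A \emph{stack} is a sequence of $\Oh{\lg n}$ regular layers, numbered from $0$, that have $\Oh{n}$ items in total and satisfy the following conditions.
\begin{description}
\item[(L1)] The keys of two items of layer $0$ can be compared in constant time.
\item[(L2)] Given items $p,q$ of a layer $\lambda\ge1$, we can list in constant time at most three pairs $(p',q')$ of items of layer $\lambda-1$ with $|p'-q'|\le|p-q|$.
From the outcomes of comparing the keys of these pairs, we can compute the outcome for $p,q$ in constant time.
\end{description}

For an item $p$ and a block $C$ of the same layer, let $\lo_C(p)$ be the number of items of $C$ with a smaller key than $p$.
Let $\hi_C(p)$ be the number of those with a smaller or equal key.
The \emph{interval} $\Int_C(p)=[\lo_C(p),\hi_C(p))$ is stored by its two ends, even when it is empty.
If $C$ is a disjoint union of smaller blocks, then each end of $\Int_C(p)$ is the sum of the corresponding ends for these blocks.

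We say that \emph{level $j$} of a layer is \emph{complete} if
\begin{itemize}
\item every $j$-block is stored in an array sorted by key, with ties broken by position, and every item $p$ knows its index $\rk_j(p)\ge0$ in that array, and
\item every item knows its interval in its own $j$-block and in the adjacent $j$-blocks.
\end{itemize}
In this case, items $p,q$ with $|p-q|\le3^j$ can be compared in constant time.
We take the $j$-block $C$ of $q$ and test whether $\rk_j(q)$ lies before, in, or after $\Int_C(p)$.
Completed levels are kept in memory.

\subsection{Sampled Data Structures}
For two blocks $A$ and $C$, each end of $\Int_C(p)$ is a nondecreasing function of the index of $p$ in the sorted block $A$.
We sample such functions with the distinction between long and short gaps that is known from select structures~\cite{Clark}.

\begin{lemma}\label{lem:sketch}
Let $f\colon[0..m-1]\to[0..m]$ be nondecreasing, and let $m>\Delta^2$.
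There is a \emph{sketch} of $\Oh{m/\Delta}$ words that, given $x$, returns in constant time a number $g$ with $g\le f(x)\le g+\Delta^2$.
It can be built by $\Oh{m/\Delta}$ processors in constant time plus two rounds in which each processor evaluates $f$ at most once.
\end{lemma}
\begin{proof}
In the first round we compute $y_k=f(k\Delta)$ for all $k$ with $k\Delta<m$.
For the next value of $k$ we set $y_k=m$.
Gap $k$ consists of the arguments $x$ with $\lfloor x/\Delta\rfloor=k$, and it is \emph{long} if $y_{k+1}-y_k>\Delta^2$.

We prepare $\lfloor m/\Delta^2\rfloor+1$ empty slots, each with $\Delta$ cells and $\Delta$ processors.
A long gap $k$ writes its number into slot $\lfloor y_k/\Delta^2\rfloor$.
These writes are exclusive, since $y_{k'}>y_k+\Delta^2$ for all $k'>k$.
In the second round, each occupied slot evaluates and stores $f$ on its whole gap.
A query in gap $k$ returns the stored value if the gap is long, and $y_k$ otherwise.
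\end{proof}

For $s\in\{2,4,8,\dots\}$, let $\Delta_s=3^{8s}$.
The \emph{$(j,s)$-sketches} of a layer are the sketches with parameter $\Delta_s$ of the functions
\[
\rk_j(p)\mapsto\lo_C(p)\qquad\text{and}\qquad\rk_j(p)\mapsto\hi_C(p)\qquad(p\in A),
\]
for all ordered pairs $(A,C)$ of nonempty $j$-blocks at distance at most $27^s$, including $A=C$.
If the blocks have at most $\Delta_s^2$ items, then $g=0$ is always a valid answer.
We then call the sketches \emph{trivial} and store nothing.

\subsection{The Merge Schedule}
We measure time in \emph{ticks} of $c$ machine steps each, for a constant $c$ to be fixed later.
Let $t(\lambda,j)=4\lambda+j+1$.
For each layer $\lambda$ and each $0\le j\le J$ we set the following \emph{deadlines}:
\begin{itemize}
\item level $j$ is complete at time $t(\lambda,j)$, and
\item the $(j,s)$-sketches are ready at time $t(\lambda,j)+s$.
\end{itemize}
The running times in the next two lemmas are in machine steps, and their constants do not depend on $c$.

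\begin{lemma}\label{lem:compare}
Suppose that all deadlines up to time $t(\lambda,j)$ have been met, and let $s\ge1$.
Then items $p,q$ of layer $\lambda$ with $|p-q|\le3^{j+4s}$ can be compared in $\Oh{s}$ time with $3^s$ processors.
\end{lemma}
\begin{proof}
We apply (L2) recursively to depth $\min(s,\lambda)$.
This gives a tree with at most $3^s$ leaves, which we generate top-down and evaluate bottom-up in $\Oh{s}$ time.
If $\lambda\le s$, the leaves are comparisons in layer $0$, and (L1) applies.
Otherwise, they compare items of layer $\lambda-s$ that are at most $3^{j+4s}$ apart.
Since $t(\lambda-s,j+4s)=t(\lambda,j)$, level $\min(j+4s,J)$ of that layer is complete.
So each leaf takes constant time.
\end{proof}

\begin{lemma}\label{lem:interval}
Suppose that all deadlines up to time $t(\lambda,j)$ have been met, and let $s\in\{1,2,4,\dots\}$.
Let $p$ be an item of layer $\lambda$, and let $C$ be a $j$-block at distance at most $27^s$ from the $j$-block of $p$.
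Then $\Int_C(p)$ can be computed in $\Oh{s}$ time with $3^{4s}$ processors.
\end{lemma}
\begin{proof}
Let $j'=\max(j-2s,0)$.
The block $C$ is the union of at most $9^s$ many $j'$-blocks $C'$.
For each nonempty $C'$ we compute $\Int_{C'}(p)$ with $9^s$ processors, in two steps.

\begin{description}
\item[Coarse search.]
If $j'=0$, then $C'$ has a single item and we skip this step.
Otherwise, the distance between $C'$ and the $j'$-block of $p$ is at most $(27^s+1)9^s\le27^{2s}$.
The $(j',2s)$-sketches were due at time $t(\lambda,j')+2s=t(\lambda,j)$, so we can query them with $\rk_{j'}(p)$.
For each end of $\Int_{C'}(p)$, this leaves a range of at most $\Delta_{2s}^2=3^{32s}$ undecided entries in the sorted array of $C'$.

\item[Refinement.]
We search each range by multiway search~\cite{Snir}.
In one round we compare $p$ with $3^s$ evenly spaced undecided entries, or with all of them if there are fewer.
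The outcomes are monotone, so a unique processor sees where they change and writes the new range.
The number of undecided entries shrinks by a factor of at least $3^s+1$, and hence $32$ rounds suffice.
Every item of $C$ is less than $(27^s+1)3^j\le3^{j+4s}$ away from $p$.
By Lemma~\ref{lem:compare}, a round takes $\Oh{s}$ time with $3^s\cdot3^s$ processors.
\end{description}
Finally, we add up the ends over all $C'$ in $\Oh{s}$ time.
\end{proof}

\begin{lemma}\label{lem:pipeline}
We can complete level $J$ in all layers of a stack in $\Oh{\lg n}$ time, with $n$ processors and $\Oh{n\lg n}$ words of space.
Afterwards, every layer is sorted, and any two of its items can be compared in constant time.
\end{lemma}
\begin{proof}
For a layer $\lambda$ with item set $S$ we run three kinds of jobs.

\begin{description}
\item[Start job.]
It begins at time $4\lambda$ and completes level $0$.
Each item only has to be compared with the items at the adjacent positions.
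This takes constant time, either by (L1), or by (L2) and level $0$ of layer $\lambda-1$.

\item[Merge job for $j<J$.]
It begins at time $t(\lambda,j)$ and completes level $j+1$.
Using Lemma~\ref{lem:interval} with $s=1$, each item $p$ computes its interval in all $j$-blocks at distance at most $5$ from its own.
Sums of these give its intervals in its own $(j+1)$-block and in the adjacent ones.
Moreover,
\[
\rk_{j+1}(p)=\rk_j(p)+\sum_{C\text{ left of }p}\hi_C(p)+\sum_{C\text{ right of }p}\lo_C(p),
\]
where $C$ ranges over the two other $j$-blocks in the $(j+1)$-block of $p$.
Each item writes itself to this index, and the indices within a block are distinct.
The job takes constant time with $\Oh{|S|}$ processors.

\item[Sketch job for $(j,s)$.]
It begins at time $t(\lambda,j)$ and builds the $(j,s)$-sketches, unless they are trivial.
We apply Lemma~\ref{lem:sketch} and carry out each evaluation by Lemma~\ref{lem:interval}, so the job takes $\Oh{s}$ time.
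If the nonempty $j$-blocks have $m$ items, there are $\Oh{27^s|S|/m}$ pairs of blocks.
The number of processors is therefore
\[
\mathcal{O}\left(\frac{27^s|S|}{m}\cdot\frac{m}{3^{8s}}\cdot3^{4s}\right)=\mathcal{O}\left(\frac{|S|}{3^s}\right).
\]
\end{description}

We choose $c$ such that start and merge jobs take at most $c$ steps, and sketch jobs take at most $cs$ steps.
Every job relies only on deadlines up to the time at which it begins, and it then meets its own deadline.
By induction on time, all deadlines are met.
Nontrivial sketches have $16s<j\le J$, so all jobs end within $\Oh{\lg n}$ ticks.

It remains to allocate the processors.
Each layer gets one pool of $\Oh{|S|}$ processors for its start and merge jobs.
For each $s$ with $\Delta_s^2<|S|$, it also gets $s$ pools of $\Oh{|S|/3^s}$ processors.
The sketch job for $(j,s)$ lasts $s$ ticks and uses pool $j\bmod s$, so no two jobs use a pool at the same time.
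As $\sum_s s/3^s=\Oh{1}$, all layers together use $\Oh{n}$ processors, which $n$ processors simulate with constant slowdown.

The allocation does not depend on the keys.
Before the first tick, we assign the pools and number the items of each layer from left to right.
By prefix sums, this takes $\Oh{\lg n}$ time and $\Oh{n\lg n}$ work.
By regularity, the $k$-th nonempty $j$-block consists of the items numbered $km,\dots,(k+1)m-1$, where $m$ is the block size.
So a processor derives its role in a job, and the addresses it needs, in constant time.
Each job writes only to its own memory, which has $\Oh{1}$ words per processor.
This gives the space bound.
\end{proof}

\section{Parallel Suffix Sorting for General Alphabets}\label{sec:general}
We now express the two phases of the difference cover algorithm~\cite{KSB} as two stacks.
Let $3^J$ be the smallest power of three with $3^J>n$.
For $0\le i\le J$, let $S_i$ be the set of all $p\in[0..3^J-1]$ whose $i$ lowest ternary digits are all $0$ or $1$.
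We call $T[p..p+3^i-1]$ the \emph{$i$-piece} at $p$.

We have $|S_i|=(2/3)^i3^J$, so $\sum_i|S_i|=\Oh{n}$.
A nonempty $j$-block of $S_i$ has $2^j$ items if $j\le i$, and $2^i3^{j-i}$ items otherwise.
Hence $S_i$ is regular.
A piece or suffix that starts at a position $p\ge n$ consists of padding only.
We decide all comparisons involving such a position directly, and ignore them below.

\begin{lemma}\label{lem:pieces}
After $\Oh{\lg n}$ time with $n$ processors, we can compare the $i$-pieces at any $p,q\in S_i$ in constant time, for all $i$.
\end{lemma}
\begin{proof}
Let layer $i$ be $S_i$ with the $i$-pieces as keys.
The keys of layer $0$ are letters, so (L1) holds.
For $i\ge1$, the $i$-piece at $p$ is the concatenation of the $(i-1)$-pieces at $p+\delta3^{i-1}$ for $\delta=0,1,2$.
These shifts do not change the $i-1$ lowest digits.
So the pairs $(p+\delta3^{i-1},q+\delta3^{i-1})$ satisfy (L2), and Lemma~\ref{lem:pipeline} applies.
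\end{proof}

\begin{theorem}\label{thm:general}
The suffix array and the LCP array of a text of length $n$ over an ordered alphabet can be built deterministically on a CREW-PRAM in $\Oh{\lg n}$ time, with $n$ processors and $\Oh{n\lg n}$ words of space.
\end{theorem}
\begin{proof}
We first apply Lemma~\ref{lem:pieces}.
Then we form a second stack, whose layer $\lambda$ is $S_{J-\lambda}$ with the suffixes as keys.
Since $3^J>n$, suffixes compare as their $J$-pieces do, which gives (L1).

For (L2), let $p,q\in S_i$ with $i<J$.
Exactly one $\delta\in\{0,1,2\}$ makes the digit of weight $3^i$ in $p+\delta3^i$ equal to $2$, and the same holds for $q$.
So some $\delta$ avoids the digit $2$ in both cases.
We compare the first $\delta$ many $i$-pieces of the two suffixes in constant time.
If they agree, the outcome is that of the pair $(p+\delta3^i,q+\delta3^i)$, which lies in $S_{i+1}$.
Now Lemma~\ref{lem:pipeline} sorts $S_0$, and discarding the positions above $n$ gives \SA.

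One processor can compute $\lcp(p,q)$ for $p\ne q$ in $\Oh{\lg n}$ time.
It performs the step just described for $i=0,1,\dots$ and skips equal pieces until it meets two different $i$-pieces.
This happens at the latest for $i=J$.
It then repeatedly moves to the first pair of thirds that differ, until it reaches two different letters.
We use one processor for each entry of \LCP.
\end{proof}

\section{Parallel Suffix Sorting for Small Alphabets}\label{sec:small}
Suppose we are given a bound $\sigma\in[2..n]$ on the number of distinct letters.
We apply Theorem~\ref{thm:general} to $\Oh{n\lg\sigma/\lg n}$ selected suffixes and derive the order of the others from them.
In this section, \emph{within budget} means in $\Oh{\lg n}$ time, $\Oh{n\lg\sigma}$ work and $\Oh{n\lg\sigma}$ words of space.

\begin{lemma}\label{lem:rename}
We can replace the letters by their ranks in $[1..\sigma]$ within budget.
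\end{lemma}
\begin{proof}
Stage $r=1,2,\dots$ receives an array of $n_r$ letters, starting with $T$.
It splits the array into groups of $\sigma^{2^r}$ letters and sorts each group.
It copies the distinct letters of each group to $\sigma$ cells of the next array, filling spare cells with repetitions.
Every letter keeps a pointer to its copy.
After the first stage with a single group, we pass the ranks back along the pointers.

Before that stage, $n_{r+1}\le2\sigma n_r/\sigma^{2^r}$.
Thus $n_2\le n$, and $n_{r+1}\le n_r/4$ for $r\ge2$.
Stage $r$ takes $\Oh{2^r\lg\sigma}$ time and $\Oh{n_r2^r\lg\sigma}$ work.
These bounds sum to $\Oh{\lg n}$ and $\Oh{n\lg\sigma}$.
\end{proof}

From now on the padding letter is $0$, and a letter takes $b=\lceil\lg(\sigma+1)\rceil$ bits.
Let $\tau=3\lfloor\lg n/(30b)\rfloor$.
If $\tau=0$, then $\lg\sigma=\Omega(\lg n)$ and Theorem~\ref{thm:general} is already within budget.
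So assume $\tau\ge3$.
Then $\tau=\Theta(\lg n/\lg\sigma)$, and running $\Oh{n/\tau}$ processors for $\Oh{\lg n}$ steps is within budget.

A string of $4\tau$ letters takes at most $0.4\lg n$ bits.
We pack $T[p..p+4\tau-1]$ into a word for every $p\in[-2\tau..n]$, with one processor for every $\tau$ consecutive positions.
For such short strings we tabulate shortest periods, smallest rotations, reversals and first nonzero letters.
By brute force, this takes $\Oh{\lg n}$ time and $n^{0.4}\lg^{\Oh{1}}n$ work.

\subsection{Cutting the Text}
The \emph{window} at $p$ is $W(p)=T[p..p+\tau-1]$.
A position $p\ge0$ is \emph{periodic} if the shortest period $\pi(p)$ of $W(p)$ is at most $\tau/3$.
A \emph{stretch} is a maximal range of periodic positions.

\begin{lemma}\label{lem:period}
If $p<q\le p+\tau/3$ are periodic, then $\pi(p)=\pi(q)$, and this is a period of $T[p..q+\tau-1]$.
Consequently, there are $\Oh{n/\tau}$ stretches.
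\end{lemma}
\begin{proof}
The two windows overlap in at least $2\tau/3\ge\pi(p)+\pi(q)$ letters.
By the theorem of Fine and Wilf~\cite{FW}, the overlap has period $g=\gcd(\pi(p),\pi(q))$.
It contains a full period of either window, so both windows and their union have period $g$.
Hence $\pi(p)=\pi(q)=g$, and all positions between $p$ and $q$ are periodic.
Distinct stretches are therefore more than $\tau/3$ apart.
\end{proof}

Given a function $\id$ from windows to integers, we \emph{mark} a position $p\ge0$ if
\begin{description}
\item[(M1)] exactly one of $p$ and $p+1$ is periodic, or
\item[(M2)] none of $p,\dots,p+\tau$ is periodic, and the minimum of $\id(W(\cdot))$ over these positions is attained at $p$ or at $p+\tau$.
\end{description}
Whether $p$ is marked depends only on $T[p..p+2\tau-1]$.
A window that contains both text letters and padding has no period of at most $\tau/3$, whereas all $p\ge n$ are periodic.
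So the last marked position is $n-1$.

The next proof uses the fact that bounded independence gives approximately min-wise hashing~\cite{Indyk}.

\begin{lemma}\label{lem:marks}
Within budget, we can find a function $\id$ that marks $\Oh{n/\tau}$ positions, together with these positions.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:period}, rule (M1) marks $\Oh{n/\tau}$ positions.
By brute force, we find a prime $P$ with $2^{\tau b}<P\le2^{\tau b+1}$.
We read windows as integers.
First let $\id$ be a uniformly random polynomial of degree at most $4$ modulo $P$, so that its values are $5$-wise independent.

Suppose that none of $p,\dots,p+\tau$ is periodic, and let $k=\tau/3$.
The windows at $p,\dots,p+k$ are distinct, since two equal ones would have a period of at most $k$.
Condition on $\id(W(p))=a$, and let $Y$ count the windows at $p+1,\dots,p+k$ with a value below $a$.
Then $Y$ is a sum of $4$-wise independent indicators with mean $\mu=ka/P$.
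For $\mu\ge1$,
\[
\Pr[Y=0]\le\frac{\mathrm{E}[(Y-\mu)^4]}{\mu^4}\le\frac{\mu+3\mu^2}{\mu^4}\le\frac{4}{\mu^2}.
\]
Averaging $\min(1,4/\mu^2)$ over $a\in[0..P-1]$ shows that the minimum is attained at $p$ with probability $\Oh{1/\tau}$.
The same holds for $p+\tau$.
So some polynomial marks $\Oh{n/\tau}$ positions.

To find one deterministically, we sort the $\lceil n/\tau\rceil$ words $T[i\tau..i\tau+3\tau-1]$ with $i\tau<n$ and record how often each string occurs among them.
There are $P^5=\Oh{n^{0.5}}$ polynomials and at most $n^{0.3}$ strings of length $3\tau$.
For each pair, we count the marks at the first $\tau$ positions of the string and multiply by its frequency.
Summing gives the number of marks of every polynomial, in $\Oh{\lg n}$ time and $n^{0.8}\lg^{\Oh{1}}n$ work.
We take the best polynomial and mark the text by table lookups.
\end{proof}

For $0\le p<n$, let $\nxt(p)$ be one plus the first marked position that is at least $p$.
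We obtain all these values by a prefix computation.
The \emph{cuts} are $t_0=0$ and $t_{k+1}=\nxt(t_k)$, up to $t_z=n$.
Every value $\nxt(p)$ is a cut, and $z=\Oh{n/\tau}$.
For periodic $p<n$, let $\ell(p)\in[\tau..n]$ be the length of the longest prefix of suffix $p$ with period $\pi(p)$.
For $0\le p<n$, define
\[
D(p)=\begin{cases}W(p)&\text{if $p$ is periodic,}\\ T[p..\nxt(p)+2\tau-1]&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:next}
Let $0\le p<n$.
\begin{enumerate}
\item If $p$ is periodic, then $\nxt(p)=p+\ell(p)-\tau+1$. Otherwise, $\nxt(p)\le p+2\tau$. In both cases, $|D(p)|\le4\tau$.
\item If $D(p)$ occurs at a position $q$, then $0\le q<n$ and $D(q)=D(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $p$ is periodic, its stretch ends at $p+\ell(p)-\tau$ by Lemma~\ref{lem:period}.
This is the only marked position of the stretch.
Now let $p$ be nonperiodic.
If one of $p+1,\dots,p+2\tau$ is periodic, then (M1) marks a position in $[p..p+2\tau-1]$.
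Otherwise, let $x\in[p..p+2\tau]$ minimize $\id(W(x))$.
Then (M2) marks $x$ if $x\le p+\tau$, and it marks $x-\tau$ if not.

For the second claim, note that $D(p)$ starts with a text letter.
Its first $\tau$ letters determine whether $p$ is periodic.
If $p$ is not, then $D(p)$ also determines which of the positions $p,\dots,\nxt(p)-1$ are marked.
\end{proof}

\subsection{Sorting the Cuts}
The \emph{label} of $p\in[0..n-1]$ is the pair $(T[p..p+4\tau-1],d(p))$, where
\[
d(p)=\begin{cases}
0&\text{if $p$ is not periodic,}\\
\ell(p)&\text{if $p$ is periodic and }T[p+\ell(p)]<T[p+\ell(p)-\pi(p)],\\
2n+1-\ell(p)&\text{otherwise.}
\end{cases}
\]
Labels are ordered lexicographically.
Lemma~\ref{lem:next} gives $\ell(p)$ from $\nxt(p)$, so a label can be computed in constant time.

\begin{lemma}\label{lem:label}
If $p$ and $q$ have equal labels, then $T[p..\nxt(p)-1]=T[q..\nxt(q)-1]$.
Otherwise, their suffixes compare as their labels do, and $\lcp(p,q)$ can be computed in constant time.
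\end{lemma}
\begin{proof}
If the first components differ, they decide the order, and an exclusive or followed by a table lookup finds the mismatch.
So assume that they agree.
Then $D(p)=D(q)$ by Lemma~\ref{lem:next}, which settles the nonperiodic case.

Let both positions be periodic.
If $d(p)=d(q)$, then $\ell(p)=\ell(q)$, and Lemma~\ref{lem:next} gives the first claim.
Otherwise, assume $\ell(p)\le\ell(q)$.
The suffixes share $\ell(p)$ letters.
At the next letter, suffix $p$ leaves the period, while suffix $q$ either follows it or leaves it in the opposite direction.
So $\lcp(p,q)=\ell(p)$, and suffix $p$ is the smaller one exactly if it leaves the period with a smaller letter.
By the definition of $d$, this holds exactly if $d(p)<d(q)$.
\end{proof}

\begin{lemma}\label{lem:cuts}
Within budget, we can sort the suffixes at the cuts and build a data structure that returns $\lcp(p,q)$ in constant time for all distinct $p,q\in[0..n]$.
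\end{lemma}
\begin{proof}
Let $T'[0..z-1]$ be the string of the labels of $t_0,\dots,t_{z-1}$.
By Lemma~\ref{lem:label}, suffixes $k$ and $k'$ of $T'$ compare as suffixes $t_k$ and $t_{k'}$ of $T$.
We apply Theorem~\ref{thm:general} to $T'$.
We also store the minima of its LCP array over all ranges whose length is a power of two.
This takes $\Oh{\lg n}$ time with $z$ processors, and it gives constant-time $\lcp$ queries on $T'$.

Consider a query $(p,q)$ on $T$.
If one position is $n$, the answer is $0$.
If the labels differ, we use Lemma~\ref{lem:label}.
Otherwise, we advance to the cuts $\nxt(p)$ and $\nxt(q)$.
One query on $T'$ then leads to the first pair of cuts that have different labels or include $n$.
The skipped parts of the text are equal by Lemma~\ref{lem:label}, and one of the first two cases now applies.
\end{proof}

\subsection{Sorting All Suffixes}
A \emph{class} consists of all positions $p\in[0..n-1]$ with the same string $D(p)$.
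By Lemma~\ref{lem:next}, none of these strings is a proper prefix of another, and each class is the suffix array interval of its string.
It remains to order the members of each class.

\begin{lemma}\label{lem:classes}
Within budget, we can compute for every $p\in[0..n-1]$ the size of its class and the rank of suffix $p$ in it.
\end{lemma}
\begin{proof}
We treat the two kinds of classes separately.

\begin{description}
\item[Nonperiodic classes.]
The members $p$ of such a class share the string $T[p..\nxt(p)-1]$.
So they are ordered as the suffixes at the cuts $\nxt(p)$.

Take the complete binary tree of height $4\tau b$.
Send each cut $t$ to the leaf spelled by the bits of $T[t+2\tau-1],T[t+2\tau-2],\dots,T[t-2\tau]$.
After sorting the cuts by their leaves, we replace each leaf that receives cuts by a balanced tree with one cut per leaf.
The resulting tree has $\Oh{n^{0.4}+z}=\Oh{n/\tau}$ nodes and height $\Oh{\lg n}$.
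We apply Lemma~\ref{lem:cascade}, with the cuts ordered by their suffixes.
The arrays have total length $\Oh{z\lg n}=\Oh{n\lg\sigma}$.
So we can record, for each cut and each depth, the index of the cut in the array at that depth.

Let $D$ be the string of a nonperiodic class, and let $v$ be the node spelled by the letters of $D$ from right to left.
A cut $t$ lies below $v$ exactly if $D$ occurs at $q=t+2\tau-|D|$.
By Lemma~\ref{lem:next}, this holds exactly if $q$ is in the class and $t=\nxt(q)$.
Thus each member $p$ reads its rank as the index of $\nxt(p)$ in the array of $v$, and the class size as the length of that array.

\item[Periodic classes.]
Let $\rho(p)$ be the rank of the suffix at $\nxt(p)$ among the cuts.
The periodic case in the proof of Lemma~\ref{lem:label} only uses $W(p)=W(q)$.
So the members of a class are ordered by $(d(p),\rho(p))$.

Let the \emph{root} of $p$ be the smallest rotation of $T[p..p+\pi(p)-1]$, and let its \emph{phase} be the shift in $[0..\pi(p)-1]$ that produces this rotation.
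Two periodic positions are in the same class exactly if they agree in root and phase.

We first sort the periodic positions by $(\text{root},d,\rho)$.
Along a stretch, the root and $\rho$ are constant, and $d$ runs through consecutive integers.
We split the stretches into maximal \emph{segments} on which $\lfloor d/\tau\rfloor$ is constant.
There are $\Oh{n/\tau}$ segments, so we can sort them by $(\text{root},\lfloor d/\tau\rfloor,\rho)$ within budget.
A maximal group of $g$ segments that agree in the first two components receives $g\tau$ consecutive cells.
A position $p$ in segment $k\in[0..g-1]$ of its group goes to cell $(d(p)\bmod\tau)\cdot g+k$.
These cells are distinct, and $\Oh{n}$ cells are allocated in total.
Removing the empty ones gives the desired order.

We then sort this list stably by phase, with a counting sort.
One processor counts the phases in each chunk of $\tau$ entries.
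Prefix sums over the $\Oh{n}$ counters, ordered by phase and then by chunk, give the destinations.
Now each class is contiguous and correctly ordered, and prefix computations yield the ranks and sizes.
\end{description}
\end{proof}

\begin{theorem}\label{thm:main}
Given a text of length $n$ over an ordered alphabet and a bound $\sigma\in[2..n]$ on the number of its distinct letters, we can build its suffix array, its LCP array and its suffix tree deterministically on a CREW-PRAM in $\Oh{\lg n}$ time, $\Oh{n\lg\sigma}$ work and $\Oh{n\lg\sigma}$ words of space.
\end{theorem}
\begin{proof}
If $\tau=0$, we use Theorem~\ref{thm:general} and Lemma~\ref{lem:tree}.
Otherwise, we apply Lemmas~\ref{lem:rename}, \ref{lem:marks}, \ref{lem:cuts} and~\ref{lem:classes}.
We prepare a table of zeros indexed by the strings of length $4\tau$.
The first member of each class writes the class size to the entry for the string of its class, padded with zeros.
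No such string is a prefix of another, so these entries are distinct and appear in the order of the classes.
Prefix sums then give the start of every class in \SA, after $\SA[0]=n$.
Each position adds its rank within its class and writes itself to \SA.
By Lemma~\ref{lem:cuts}, each entry of \LCP{} takes constant time.
Finally, Lemma~\ref{lem:tree} yields the suffix tree.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AILSV} A.~Apostolico, C.~Iliopoulos, G.~M. Landau, B.~Schieber, and U.~Vishkin. Parallel construction of a suffix tree with applications. \emph{Algorithmica}, 3, 1988.
\bibitem{ACG} M.~J. Atallah, R.~Cole, and M.~T. Goodrich. Cascading divide-and-conquer: A technique for designing parallel algorithms. \emph{SIAM J. Comput.}, 18(3), 1989.
\bibitem{BSV} O.~Berkman, B.~Schieber, and U.~Vishkin. Optimal doubly logarithmic parallel algorithms based on finding all nearest smaller values. \emph{J. Algorithms}, 14(3), 1993.
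\bibitem{Clark} D.~R. Clark. \emph{Compact Pat Trees}. PhD thesis, University of Waterloo, 1996.
\bibitem{Cole} R.~Cole. Parallel merge sort. \emph{SIAM J. Comput.}, 17(4), 1988.
\bibitem{CV} R.~Cole and U.~Vishkin. Approximate parallel scheduling. Part I: The basic technique with applications to optimal parallel list ranking in logarithmic time. \emph{SIAM J. Comput.}, 17(1), 1988.
\bibitem{CDR} S.~Cook, C.~Dwork, and R.~Reischuk. Upper and lower time bounds for parallel random access machines without simultaneous writes. \emph{SIAM J. Comput.}, 15(1), 1986.
\bibitem{FM} M.~Farach and S.~Muthukrishnan. Optimal logarithmic time randomized suffix tree construction. In \emph{Proc. ICALP}, 1996.
\bibitem{FW} N.~J. Fine and H.~S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc. Amer. Math. Soc.}, 16, 1965.
\bibitem{FKK} J.~Fischer, D.~K\"oppl, and F.~Kurpicz. On the benefit of merging suffix array intervals for parallel pattern matching. In \emph{Proc. CPM}, 2016. arXiv:1606.02465.
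\bibitem{Har} R.~Hariharan. Optimal parallel suffix tree construction. \emph{J. Comput. Syst. Sci.}, 55(1), 1997. Preliminary version in \emph{Proc. STOC}, 1994.
\bibitem{Indyk} P.~Indyk. A small approximately min-wise independent family of hash functions. \emph{J. Algorithms}, 38(1), 2001.
\bibitem{KSB} J.~K\"arkk\"ainen, P.~Sanders, and S.~Burkhardt. Linear work suffix array construction. \emph{J. ACM}, 53(6), 2006.
\bibitem{KK} D.~Kempa and T.~Kociumaka. String synchronizing sets: Sublinear-time BWT construction and optimal LCE data structure. In \emph{Proc. STOC}, 2019.
\bibitem{LSW} T.-W. Lam, W.-K. Sung, and S.-S. Wong. Improved approximate string matching using compressed suffix data structures. \emph{Algorithmica}, 51(3), 2008.
\bibitem{PT} M.~F. Pace and A.~Tiskin. Parallel suffix array construction by accelerated sampling. In \emph{Proc. Prague Stringology Conference}, 2013.
\bibitem{SV} S.~C. \d{S}ahinalp and U.~Vishkin. Symmetry breaking for suffix tree construction. In \emph{Proc. STOC}, 1994.
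\bibitem{SB} J.~Shun and G.~E. Blelloch. A simple parallel Cartesian tree algorithm and its application to parallel suffix tree construction. \emph{ACM Trans. Parallel Comput.}, 1(1), 2014.
\bibitem{Snir} M.~Snir. On parallel searching. \emph{SIAM J. Comput.}, 14(3), 1985.
\end{thebibliography}

\end{document}
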